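\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\RR{\mathbb{R}}
\newcommand\FF{\mathcal{F}}
\DeclareMathOperator\sP{P}
\DeclareMathOperator\sE{E}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\title{A supporting-line proof of the ``bang-bang'' principle for predicting the maximum of a random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $(X_t)_{0\leq t\leq T}$ be a Bernoulli random walk or a Brownian motion with drift, with overall maximum $M_T$, and let $f$ be nonincreasing and convex. Allaart [{\em J. Appl. Probab.} {\bf 47} (2010), 1072--1083] proved that $\sE[f(M_T-X_\tau)]$ is maximized over stopping times by $\tau\equiv0$ when the drift is negative and by $\tau\equiv T$ when it is positive. We give a short proof of this theorem, including its uniqueness statements. The central inequality, previously obtained by decomposing the joint law of the maximum and the endpoint, is shown to follow from a single supporting line of $f$. One argument then covers both processes and both signs of the drift.
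\end{abstract}

\section{Introduction and main results}

Several authors have asked when to sell a stock so as to come close to its highest price over a fixed period. For the expected ratio of the selling price to the highest price, the answer is to sell either at once or at the very end. This was shown for geometric Brownian motion by Shiryaev, Xu and Zhou \cite{SXZ} and Du Toit and Peskir \cite{DuToit}, and for the binomial model by Yam, Yung and Zhou \cite{YYZ}. Allaart \cite{A1} found that this ``bang-bang'' principle holds for every nonincreasing convex reward. Extensions to other processes and benchmarks appear in \cite{A2,AI,YYZ2}.

The aim of this note is to give a simpler proof of the results of \cite{A1}, which we now state. Let $(S_n)$ be a random walk from $0$ whose independent steps equal $1$ with probability $p\in(0,1)$ and $-1$ otherwise, and put $M_n:=\max_{0\leq k\leq n}S_k$. For a horizon $N\geq 1$, the problem is to find
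\begin{equation}
\sup_{0\leq\tau\leq N}\sE[f(M_N-S_\tau)],
\label{eq:walk-problem}
\end{equation}
where $\tau$ ranges over the stopping times of the walk. We call $f:\{0,\dots,N\}\to\RR$ (strictly) convex if its increments $f(k+1)-f(k)$ are (strictly) increasing in $k$, where ``increasing'' alone is meant in the weak sense. Rules that agree almost surely are identified.

\begin{theorem} \label{thm:walk}
Suppose the reward $f:\{0,\dots,N\}\to\RR$ is nonincreasing and convex. Then the supremum in \eqref{eq:walk-problem} is attained

(i) by $\tau\equiv0$, when $p\leq1/2$;

(ii) by $\tau\equiv N$, when $p\geq1/2$;

(iii) by every $\tau$ with $\sP(S_\tau=M_\tau\ \mbox{or}\ \tau=N)=1$, when $p=1/2$.
\end{theorem}

\begin{theorem} \label{thm:unique}
No rule other than those listed in Theorem \ref{thm:walk} is optimal in each of the following cases:

(i) $p<1/2$ and $f$ is not constant;

(ii) $p>1/2$ and $f$ is strictly decreasing;

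(iii) $p=1/2$ and $f$ is strictly convex.
\end{theorem}

In continuous time, let $B$ be a standard Brownian motion, and for $\lambda\in\RR$ put $B_t^\lambda:=B_t+\lambda t$ and $M_t^\lambda:=\max_{0\leq s\leq t}B_s^\lambda$. For a horizon $T>0$, the problem is to find
\begin{equation}
\sup_{0\leq\tau\leq T}\sE[f(M_T^\lambda-B_\tau^\lambda)],
\label{eq:BM-problem}
\end{equation}
where $\tau$ ranges over the stopping times of $B$.

\begin{theorem} \label{thm:BM}
Suppose $f:[0,\infty)\to\RR$ is nonincreasing and convex. Then the supremum in \eqref{eq:BM-problem} is attained

(i) by $\tau\equiv0$, when $\lambda<0$;

(ii) by $\tau\equiv T$, when $\lambda>0$;

(iii) by every $\tau$ with $\sP(B_\tau^\lambda=M_\tau^\lambda\ \mbox{or}\ \tau=T)=1$, when $\lambda=0$.

\noindent No other rule is optimal in (i) and (ii) if $f$ is not constant on $(0,\infty)$, or in (iii) if $f$ is not affine on $(0,\infty)$.
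\end{theorem}

In \cite{A1} the last two conditions are imposed on $[0,\infty)$. This is the same thing when $f$ is continuous at $0$. When $f$ jumps at $0$ they must be read as above, since $\sP(B_\tau^\lambda=M_T^\lambda)=0$ for every stopping time and so the value $f(0)$ plays no role. For instance, the indicator function of $\{0\}$ is convex and nonconstant, yet it makes every rule optimal.

\bigskip
The difficulty in these theorems lies in one inequality, Corollary \ref{cor:key} below. In \cite{A1} it is proved by splitting an expectation according to the sign of the endpoint, reflecting the negative part, comparing path probabilities (or explicit joint densities) for opposite drifts, and applying convexity to the four resulting terms. The shortest earlier proof known to us, in \cite{A2}, makes the comparison by coupling but keeps the other three steps. Here all four steps are replaced by Lemma \ref{lem:line}. That lemma separates the maximum from the drawdown, so that their joint law is not needed, and its case of equality gives uniqueness at zero drift.

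The lemma and its use are the contribution of this note; the device behind it is the familiar one from the proof of Jensen's inequality. The surrounding framework, namely time reversal, the coupling of opposite drifts and the functions $G$ and $D$, is due to \cite{DuToit} and \cite{YYZ}, and we use it as in \cite{A1,A2}. The uniqueness arguments for negative drift are condensed from \cite{A1}. No result of these papers is assumed. Section \ref{sec:walk} contains the proofs of Theorems \ref{thm:walk} and \ref{thm:unique}, and Section \ref{sec:BM} that of Theorem \ref{thm:BM}.

\section{The maximum of Bernoulli random walk} \label{sec:walk}

We choose notation that will serve for Brownian motion too. Write $T:=N$. Extend $f$ to $[0,\infty)$ by linear interpolation and by $f(x):=f(N)$ for $x\geq N$; it remains nonincreasing and convex. Let $U_1,U_2,\dots$ be independent and uniform on $[0,1]$, and let $(\FF_t)$ be their filtration. For $-1<\lambda<1$, let $X^\lambda$ be the walk from $0$ whose $k$th step is $1$ if $U_k\leq(1+\lambda)/2$ and $-1$ otherwise. Thus we may take $S=X^\lambda$ with $\lambda=2p-1$. Define the maximum and the drawdown by
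\begin{equation*}
M_t^\lambda:=\max_{0\leq s\leq t}X_s^\lambda,\qquad
Z_t^\lambda:=M_t^\lambda-X_t^\lambda=\max_{0\leq s\leq t}(X_s^\lambda-X_t^\lambda).
\end{equation*}
The proof of Theorem \ref{thm:walk} uses only three properties of these processes.
\begin{itemize}
\item[(A)] For each $(\FF_t)$-stopping time $\tau\leq T$, the process $(X^\lambda_{\tau+s}-X^\lambda_\tau)_{s\geq0}$ is independent of $\FF_\tau$ and has the law of $X^\lambda$.
\item[(B)] If $\lambda\leq\mu$, then $X^\mu-X^\lambda$ is nondecreasing in time. Hence $M_t^\lambda\leq M_t^\mu$ and $Z_t^\lambda\geq Z_t^\mu$.
\item[(C)] $Z_t^\lambda$ has the law of $M_t^{-\lambda}$, because the reversed path $(X^\lambda_{t-s}-X^\lambda_t)_{s\leq t}$ has the law of $(X_s^{-\lambda})_{s\leq t}$.
\end{itemize}

For $z\geq0$, put
\begin{equation*}
G_\lambda(t,z):=\sE[f(z\vee M_t^\lambda)],\qquad
D_\lambda(t,z):=\sE\big[f\big((z\vee M_t^\lambda)-X_t^\lambda\big)\big].
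\end{equation*}
These are the rewards for stopping now and for waiting to the end, when the drawdown is $z$ and time $t$ remains. Indeed, if $M'$ and $X'$ are the maximum and the endpoint of the process in (A) on $[0,T-\tau]$, then $M_T^\lambda-X_\tau^\lambda=Z_\tau^\lambda\vee M'$ and $Z_T^\lambda=(Z_\tau^\lambda\vee M')-X'$. So by (A),
\begin{equation}
\begin{split}
\sE[f(M_T^\lambda-X_\tau^\lambda)]&=\sE[G_\lambda(T-\tau,Z_\tau^\lambda)],\\
\sE[f(Z_T^\lambda)]&=\sE[D_\lambda(T-\tau,Z_\tau^\lambda)].
\end{split}
\label{eq:conditioning}
\end{equation}

Convexity enters through the next lemma.

\begin{lemma} \label{lem:line}
Let $f:[0,\infty)\to\RR$ be convex, and let $c$ be its right derivative at a point $z>0$. Then for all $u,h\geq0$,
\begin{equation}
f(u+h)\geq f(z\vee u)+c\,[h-(z-u)^+].
\label{eq:line}
\end{equation}
\end{lemma}

\begin{proof}
If $u\leq z$, the right side is $f(z)+c(u+h-z)$, the value at $u+h$ of a supporting line of $f$. If $u>z$, the right side is $f(u)+ch$, and all slopes of $f$ to the right of $z$ are at least $c$.
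\end{proof}

\begin{corollary} \label{cor:key}
If $\mu\geq0$, then $D_\mu(t,z)\geq G_{-\mu}(t,z)$ for all $t$ and $z$, with equality when $t=0$ or $z=0$.
\end{corollary}

\begin{proof}
Write $M=M_t^\mu$ and $Z=Z_t^\mu$. Since $z\vee M=M+(z-M)^+$, and by (C),
\begin{equation*}
D_\mu(t,z)=\sE\big[f\big(Z+(z-M)^+\big)\big],\qquad G_{-\mu}(t,z)=\sE[f(z\vee Z)].
\end{equation*}
These agree when $t=0$ or $z=0$. For $z>0$, the lemma gives
\begin{equation}
f\big(Z+(z-M)^+\big)\geq f(z\vee Z)+c\,\big[(z-M)^+-(z-Z)^+\big].
\label{eq:pathwise}
\end{equation}
Now $Z$ has the law of $M_t^{-\mu}$, and $M_t^{-\mu}\leq M$, so the last bracket has mean at most $0$. As $c\leq0$, taking expectations completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:walk}]
Let $\mu:=|\lambda|$. By (B), $M^\lambda\geq M^{-\mu}$ and $Z^\lambda\geq Z^\mu$. Since $f$ is nonincreasing, this and Corollary \ref{cor:key} give, for every stopping time $\tau\leq T$,
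\begin{equation}
G_\lambda(T-\tau,Z_\tau^\lambda)\leq G_{-\mu}(T-\tau,Z_\tau^\mu)\leq D_\mu(T-\tau,Z_\tau^\mu).
\label{eq:chain}
\end{equation}
Taking expectations and using \eqref{eq:conditioning}, we get
\begin{equation}
\sE[f(M_T^\lambda-X_\tau^\lambda)]\leq\sE[f(Z_T^\mu)].
\label{eq:bound}
\end{equation}
If $\lambda\geq0$, the right side is the reward of $\tau\equiv T$. If $\lambda\leq0$, it equals $\sE[f(M_T^\lambda)]$ by (C), which is the reward of $\tau\equiv0$. If $\lambda=0$, both inequalities in \eqref{eq:chain} are equalities wherever $Z_\tau^0=0$ or $\tau=T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
The bound \eqref{eq:bound} is attained, so $\tau$ is optimal only if equality holds throughout \eqref{eq:chain} almost surely. Note also that $Z_\tau^\lambda\leq\tau$. Hence in (ii) and (iii) we need only consider integer pairs $(t,z)$ with $t+z\leq N$.

(i) Let $\lambda<0$. If $\tau\not\equiv0$, then $\tau\geq1$, since $\FF_0$ is trivial. With positive probability the first $N$ steps of $X^\mu$ all go up while those of $X^\lambda$ all go down, and then $Z_\tau^\mu=0$ and $Z_\tau^\lambda\geq1$. A nonconstant $f$ has $f(0)>f(1)$, so for $z\geq1$,
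\begin{equation*}
G_\lambda(t,0)-G_\lambda(t,z)\geq[f(0)-f(1)]\sP(M_t^\lambda=0)>0.
\end{equation*}
Thus the first inequality in \eqref{eq:chain} is strict with positive probability.

(ii) Let $\lambda>0$. It suffices to show that $G_\lambda(t,z)<D_\lambda(t,z)$ for $t\geq1$. By (B), the variable
\begin{equation*}
Y^\lambda:=(z\vee M_t^\lambda)-X_t^\lambda=(z-X_t^\lambda)\vee Z_t^\lambda
\end{equation*}
is nonincreasing in $\lambda$. Using (B) again, and Corollary \ref{cor:key} at drift zero,
\begin{equation}
G_\lambda(t,z)\leq G_0(t,z)\leq D_0(t,z)=\sE[f(Y^0)]\leq\sE[f(Y^\lambda)]=D_\lambda(t,z).
\label{eq:through-zero}
\end{equation}
With positive probability the first $t$ steps of $X^\lambda$ go up while those of $X^0$ go down. Then $Y^\lambda=(z-t)^+<z+t=Y^0\leq N$, so the last inequality in \eqref{eq:through-zero} is strict.

(iii) Let $\lambda=0$. It suffices to show that $G_0(t,z)<D_0(t,z)$ for $t,z\geq1$. If the first $t$ steps go up, then \eqref{eq:pathwise} reads $f(h)\geq f(z)+c(h-z)$, where $h=(z-t)^+<z<N$ and $c=f(z+1)-f(z)$. This inequality is strict, because every increment of $f$ between $h$ and $z$ is smaller than $c$.
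\end{proof}

\section{The maximum of Brownian motion} \label{sec:BM}

Now let $X^\lambda:=B^\lambda$, let $(\FF_t)$ be the filtration of $B$, and define $Z^\lambda$, $G_\lambda$ and $D_\lambda$ as before. Properties (A), (B) and (C) hold again, (A) being the strong Markov property. All expectations are finite, because $f$ lies between an affine function and the constant $f(0)$.

For uniqueness we need two more facts. The first is standard, and is the support theorem for Wiener measure together with the immediate entrance of Brownian motion into $(0,\infty)$.
\begin{itemize}
\item[(D)] Let $t>0$. For every $\eps>0$ and every continuous path $w$ with $w(0)=0$, we have $\sP(\sup_{s\leq t}|X_s^\lambda-w(s)|<\eps)>0$. In particular, $(M_t^\lambda,Z_t^\lambda)$ lies with positive probability in any given nonempty open subset of $(0,\infty)^2$. Also $M_t^\lambda>0$ almost surely, and so by (C), $Z_t^\lambda>0$ almost surely.
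\item[(E)] If $\lambda<\mu$ and $Z_t^\mu>0$, then $Z_t^\lambda>Z_t^\mu$. Indeed, $X_s^\mu=M_t^\mu$ for some $s<t$, and $Z_t^\lambda\geq X_s^\lambda-X_t^\lambda=Z_t^\mu+(\mu-\lambda)(t-s)$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:BM}]
a) {\em Optimality.} Corollary \ref{cor:key} and Theorem \ref{thm:walk} were derived from Lemma \ref{lem:line} and (A)--(C) alone, so their proofs apply without change.

\bigskip
b) {\em Uniqueness.} As before, $\mu:=|\lambda|$, and an optimal $\tau$ gives equality throughout \eqref{eq:chain} almost surely. In cases (i) and (ii), $f$ has a negative right derivative at some $a>0$, and therefore
\begin{equation}
f(x)>f(y)\qquad\mbox{whenever $0\leq x<a$ and $x<y$}.
\label{eq:strict}
\end{equation}

(i) Let $\lambda<0$ and $\sP(\tau>0)>0$. For each $t\geq0$, property \eqref{eq:strict} passes from $f$ to $G_\lambda(t,\cdot)$, since $\sP(M_t^\lambda<a\wedge y)>0$. By (E), the first inequality in \eqref{eq:chain} is therefore strict on the event $\{0<Z_\tau^\mu<a\}$. We check that this event has positive probability. Since $Z_s^\mu\to0$ as $s\downarrow0$, there is $s\in(0,T)$ for which the event $\{\tau>s,\ 0<Z_s^\mu<a\}\in\FF_s$ has positive probability. On it, by (A) and (D), there is positive conditional probability given $\FF_s$ that
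\begin{equation*}
|X_t^\mu-X_s^\mu|<Z_s^\mu\wedge(a-Z_s^\mu)\qquad\mbox{for all $t\in[s,T]$}.
\end{equation*}
In that case $Z^\mu$ stays in $(0,a)$ throughout $[s,T]$, and in particular at time $\tau$.

(ii) Let $\lambda>0$, $t>0$ and $z\geq0$. By (D), the event $\{X_t^\lambda>z,\ 0<Z_t^\lambda<a\}$ has positive probability. On it, (E) gives $Y^\lambda=Z_t^\lambda<Z_t^0\leq Y^0$, so $f(Y^\lambda)>f(Y^0)$ by \eqref{eq:strict}. Now \eqref{eq:through-zero} yields $G_\lambda(t,z)<D_\lambda(t,z)$. Hence an optimal $\tau$ equals $T$ almost surely.

(iii) Let $\lambda=0$, and suppose an optimal $\tau$ has $\sP(Z_\tau^0>0,\ \tau<T)>0$. Then $G_0(t,z)=D_0(t,z)$ for some $t,z>0$, so equality holds in \eqref{eq:pathwise} almost surely. Both sides of \eqref{eq:pathwise} are continuous functions of $(M,Z)$ on $(0,\infty)^2$. By (D), equality therefore holds in \eqref{eq:line} for all $u>0$ and $0\leq h<z$. Subtracting the case $h=0$ gives $f(u+h)-f(u)=ch$ for all such $u$ and $h$. Thus $f$ is affine on $(0,\infty)$.
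\end{proof}

\end{document}
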